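\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the network version of\\ Young's characterization of the Borda rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bubboloni and Gori proved that on every regular set of networks the only neutral, consistent solutions satisfying cancellation are the net-outdegree, net-indegree and total solutions. We give a self-contained proof in three short steps. The first two show that a winner and a loser never have the same score. The third observes that if a winner scored above a loser in one network, and a winner scored below some vertex in another, then a mixture of the two networks would produce such a tie. The proof needs no cycle decomposition, dimension count, extension of the domain or explicitly constructed test profile. Of the four conditions that define regularity, it uses only closure under sums and permutations.
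\end{abstract}

\section{The theorem}

Let $A$ be a finite set of $m\ge2$ vertices. A \emph{network} $N$ assigns a rational capacity $N(x,y)$ to each ordered pair of distinct vertices. It is \emph{symmetric} if $N(x,y)=N(y,x)$ for all $x\neq y$. Networks are added pointwise, and a permutation $\psi$ of $A$ acts by $(\psi N)(\psi x,\psi y)=N(x,y)$. The net-outdegree, or \emph{score}, of $x$ in $N$ is
\[
\delta_N(x)=\sum_{y\ne x}\bigl(N(x,y)-N(y,x)\bigr).
\]
Symmetric networks have zero scores, and
\begin{equation}\label{score}
\delta_{N+M}=\delta_N+\delta_M,\qquad \delta_{\psi N}(\psi x)=\delta_N(x).
\end{equation}

Call a set $\D$ of networks \emph{closed} if $N+M\in\D$ and $\psi N\in\D$ for all $N,M\in\D$ and all permutations $\psi$. A \emph{solution} $F$ on $\D$ assigns to each $N\in\D$ a nonempty set $F(N)\subseteq A$ of \emph{winners}; the other vertices are \emph{losers}. The axioms, for all $N,M\in\D$ and all $\psi$, are:
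\begin{itemize}
\item \emph{Neutrality:} $F(\psi N)=\psi F(N)$.
\item \emph{Consistency:} if $F(N)\cap F(M)\neq\varnothing$, then $F(N+M)=F(N)\cap F(M)$.
\item \emph{Cancellation:} if $N$ is symmetric, then $F(N)=A$.
\end{itemize}
The \emph{net-outdegree}, \emph{net-indegree} and \emph{total} solutions are
\[
O(N)=\argmax_{x\in A}\delta_N(x),\qquad I(N)=\argmin_{x\in A}\delta_N(x),\qquad T(N)=A.
\]

\begin{theorem}\label{main}
A solution on a closed set $\D$ of networks satisfies neutrality, consistency and cancellation if and only if it is the restriction to $\D$ of $O$, $I$ or $T$.
\end{theorem}

\paragraph{Previous results.}
Young \cite{Y74} characterized the Borda rule on profiles of linear orders by these three axioms and faithfulness, using linear algebra and graph theory. Bubboloni and Gori \cite[Theorem A1]{BG} developed his method to prove Theorem~\ref{main} for \emph{regular} sets. Write $\mathcal R$ for the space of symmetric networks, $\mathcal P$ for the space of networks with zero scores, and $\mathcal V$ for the rational span of $\D\cup\mathcal R$. Then $\D$ is regular if
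\begin{itemize}
\item[(a)] $\D$ is closed;
\item[(b)] for every integer combination $N$ of members of $\D$ there is $R\in\D\cap\mathcal R$ with $N+R\in\D$;
\item[(c)] $\mathcal V\cap\mathcal P$ equals $\mathcal R$ or $\mathcal P$;
\item[(d)] $\mathcal V$ contains an \emph{outstar}, a network with capacity $1$ on the arcs leaving one vertex and $0$ elsewhere.
\end{itemize}
To our knowledge, theirs is the only previous proof in this generality.

Simpler arguments are known for particular kinds of ballots, assuming faithfulness. Hansson and Sahlquist \cite{HS} gave an elementary proof of Young's theorem based on \emph{amplification}, that is, on adding up relabelled copies of a profile. Goto and Nakada \cite{GN} recently used this technique to identify the alternatives of lowest Borda score, in a characterization of the Baldwin rule. Nagahisa \cite{Na} removed the graph theory from Young's proof while keeping the linear algebra. For approval ballots there is a short proof by Al\'os-Ferrer \cite{AF}.

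\paragraph{What is new.}
Our contribution is the proof in Section~\ref{sec:proof}. It works inside $\D$ and never uses (b), (c) or (d). Thus it proves the full theorem of \cite{BG} under only the condition needed to state the axioms.

Steps 1 and 2 adapt known devices. Step~1 is one amplification in the sense of \cite{HS}; compare \cite[Lemmas 2 and 5]{GN}. Step~2 uses Young's device of bracketing a threefold sum in two ways \cite{Y74}; compare \cite[Lemma 3]{GN}. In it we cancel a network by the sum of its other relabellings, as is done for profiles in \cite[Section 5]{BG}. The main simplification is Step~3. The proofs in \cite{BG,GN} compute $F$ on a supply of special inputs and then reduce a general input to these. Step~3 replaces all of that by mixing two arbitrary networks. Exploiting the convexity that comes from consistency is classical \cite{Y75}, but we have not seen this argument used to prove Young's theorem or its generalizations.

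\section{Proof of Theorem \ref{main}}\label{sec:proof}

The solution $T$ plainly satisfies the axioms. For $O$ and $I$, cancellation is clear and neutrality follows from \eqref{score}. So does consistency: if two functions have a common maximizer, then the maximizers of their sum are exactly their common maximizers.

Conversely, let $F$ satisfy the axioms. Repeated use of consistency gives, for networks in $\D$,
\begin{equation}\label{cons}
F(N_1+\dots+N_k)=F(N_1)\cap\dots\cap F(N_k)\quad\text{whenever the right side is nonempty.}
\end{equation}
Every network formed below is a nonempty sum of relabelled members of $\D$, and so lies in $\D$.

\medskip
\noindent\textbf{Step 1.} \emph{If $Z\in\D$ has zero scores, then $F(Z)=A$.}

\smallskip
Pick $x\in F(Z)$ and let $S=\sum_{\psi:\,\psi x=x}\psi Z$. By neutrality $x$ wins in every summand, so $F(S)\subseteq F(Z)$ by \eqref{cons}. For distinct $u,v\neq x$, the network $S$ is invariant under the transposition of $u$ and $v$. Hence
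\[
S(u,v)=S(v,u)\qquad\text{and}\qquad S(x,u)-S(u,x)=S(x,v)-S(v,x).
\]
The $m-1$ equal differences $S(x,u)-S(u,x)$ add up to $\delta_S(x)=0$, so they vanish. Thus $S$ is symmetric, and cancellation gives $A=F(S)\subseteq F(Z)$.

\medskip
\noindent\textbf{Step 2.} \emph{If $N\in\D$, $x\in F(N)$ and $\delta_N(y)=\delta_N(x)$, then $y\in F(N)$.}

\smallskip
Let $\tau$ exchange $x$ and $y$ and fix all other vertices, so that $\delta_{\tau N}=\delta_N$. Let $C=\sum_{\psi\neq\id}\psi N$. The network $N+C$ is invariant under all permutations, so it is symmetric and has zero scores. Therefore $C+\tau N$ also has zero scores. By Step~1 and consistency, adding either of these networks does not change the winners. So
\[
F(N)=F(N+C+\tau N)=F(\tau N)=\tau F(N)\ni y.
\]

\noindent\textbf{Step 3.} \emph{If $F\ne T$, then $F=O$ or $F=I$.}

\smallskip
Fix $M\in\D$ with a winner $a$ and a loser $b$. Their scores differ by Step~2, so for one of the two choices $s=\delta$ and $s=-\delta$ we have
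\[
d:=s_M(a)-s_M(b)>0.
\]
Let $N\in\D$ and $x\in F(N)$, and suppose that $e:=s_N(y)-s_N(x)>0$ for some $y$. Choose a permutation $\psi$ with $\psi a=x$ and $\psi b=y$. Since $d$ and $e$ are positive rationals, there are positive integers $k,l$ with $kd=le$. Put
\[
L=k\,\psi M+l\,N.
\]
The vertex $x$ wins in both $\psi M$ and $N$, while $y$ loses in $\psi M$. By \eqref{cons}, $x$ wins and $y$ loses in $L$. But $s_L(x)-s_L(y)=kd-le=0$, contradicting Step~2.

Hence every winner of $N$ maximizes $s_N$. There is at least one winner, so by Step~2 every maximizer wins. Thus $F(N)=\argmax s_N$ for all $N\in\D$. That is, $F=O$ if $s=\delta$, and $F=I$ if $s=-\delta$. \qed

\section{Consequences}

The proof of the main theorem is complete. We now check that the other theorems stated in the introduction of \cite{BG}, namely A2, B1 and B2, follow as well.

\begin{corollary}\label{one}
Let $F$ satisfy the three axioms on a closed set $\D$, and let $N\in\D$ have $\delta_N\ne0$. Then $F$ is $O$, $I$ or $T$ on all of $\D$ according as $F(N)$ is $O(N)$, $I(N)$ or $A$.
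\end{corollary}

\begin{proof}
The scores in $N$ add up to zero, so they are not all equal. Hence $O(N)$ and $I(N)$ are disjoint and nonempty, and the sets $O(N)$, $I(N)$, $A$ are distinct. Apply Theorem~\ref{main}.
\end{proof}

Every regular set contains such an $N$: otherwise all networks in $\mathcal V$ would have zero scores, contrary to (d). So on a regular set, $O$ is the unique solution that satisfies the three axioms and agrees with $O$ at some network with $\delta_N\neq0$. This is \cite[Theorem A2]{BG}.

\subsection*{Preference profiles}

A \emph{profile} $p$ assigns a binary relation on $A$, called a \emph{ballot}, to each voter in a finite nonempty subset of $\mathbb N$. Profiles are \emph{disjoint} if their sets of voters are, and then $p+q$ denotes their union. A \emph{clone} of $p$ is obtained by renaming its voters, and $\psi p$ by relabelling every ballot by $\psi$. Let $N(p)$ be the network whose capacity on $(x,y)$ is the number of voters whose ballot contains $(x,y)$. Clones have the same network, and
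\begin{equation}\label{prof}
N(p+q)=N(p)+N(q),\qquad N(\psi p)=\psi N(p).
\end{equation}

Call a set $\mathbf D$ of profiles \emph{closed} if it is closed under relabellings and disjoint unions, and any $p_1,\dots,p_k\in\mathbf D$ have respective clones in $\mathbf D$ that are disjoint from one another and from all the $p_j$. This is the first of the four conditions that define a regular set of profiles in \cite{BG}.

A \emph{rule} $G$ on $\mathbf D$ assigns a nonempty subset of $A$ to each profile in $\mathbf D$. Neutrality and consistency are defined as before, the latter for disjoint profiles. Cancellation says that $G(p)=A$ whenever $N(p)$ is symmetric. We write $O(p)$ for $O(N(p))$, and likewise for $I$ and $T$. The next result contains \cite[Theorems B1 and B2]{BG}. Its proof is the reduction to networks used in \cite{Y74,BG}.

\begin{corollary}\label{profiles}
A rule $G$ on a closed set $\mathbf D$ of profiles satisfies neutrality, consistency and cancellation if and only if it is the restriction of $O$, $I$ or $T$. Its value at any one profile $p$ with $\delta_{N(p)}\neq0$ determines which.
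\end{corollary}

\begin{proof}
The three rules satisfy the axioms by \eqref{prof} and Theorem~\ref{main}. Conversely, let $G$ satisfy them, and let $p,p'\in\mathbf D$ have the same network. Choose clones $q_\psi\in\mathbf D$ of the profiles $\psi p$, disjoint from one another and from $p$ and $p'$. Put $q=q_{\id}$ and $c=\sum_{\psi\ne\id}q_\psi$. The profiles $p+c$, $p'+c$ and $c+q$ all have the symmetric network $\sum_\psi\psi N(p)$. By cancellation and consistency,
\[
G(p)=G(p+c+q)=G(q)=G(p'+c+q)=G(p').
\]
So $F(N(p)):=G(p)$ defines a solution on $\D=\{N(p):p\in\mathbf D\}$. Any two members of $\D$, equal or not, are the networks of two disjoint profiles in $\mathbf D$. By \eqref{prof}, therefore, $\D$ is closed and $F$ inherits the three axioms. Apply Theorem~\ref{main} and Corollary~\ref{one}.
\end{proof}

If $B$ is any set of ballots closed under relabelling, then the set of all profiles with ballots in $B$ is closed, so Corollary~\ref{profiles} applies with nothing further to check. Suppose that $B$ consists of weak orders, at least one of which is not total indifference. For a single voter, $O$ selects the top indifference class and $I$ the bottom one. So $O$ is the only one of the three rules that is \emph{faithful}, meaning that it always selects a lone voter's top class.

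A linear order that ranks $x$ above exactly $j$ alternatives contributes $2j-(m-1)$ to the score of $x$. On linear orders, then, $O$ is the Borda rule, and we recover Young's theorem \cite{Y74}. A dichotomous order with top class $X$ contributes $m\mathbf 1_X(x)-|X|$. On these ballots $O$ is approval voting, and we recover Fishburn's characterization \cite{Fi}.

\section{Comparison with earlier proofs}

The table lists the parts of the argument in \cite{BG} and what takes their place here.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.61\textwidth}p{0.30\textwidth}}
\hline
In \cite{BG} & Here\\
\hline
Decomposition of zero-score networks into cycles, and reduction of all cycles to cycles of length $m$ (Section 2.4) & One sum of relabellings (Step 1)\\
Three successive extensions of the solution, ending at the vector space $\mathcal V$ (Section 4.2, Appendix B) & The network $C$ (Step 2)\\
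The image of $\delta$, expansion in outstars, backward induction over sums of outstars, and separate cases for $O$, $I$, $T$ (Sections 2.3, 4.1) & The network $L$ (Step 3)\\
Verification of regularity for each domain of interest (Section 4.4, Appendix C) & Not needed\\
\hline
\end{tabular}
\end{center}

The proof is also shorter than the amplification argument for linear orders in its recent form \cite[Section 4]{GN}. That argument assumes faithfulness and takes the conclusion of our Step~1 as an axiom. It then uses six lemmas, amplifications fixing one and two alternatives, and two families of auxiliary profiles whose definitions depend on the parity of $m$. Here the corresponding work is done by Steps 2 and~3. These steps do not need any particular network to lie in $\D$, nor any prior knowledge of who wins in $M$. This is why one argument covers every closed domain and both signs.

\begin{remark}
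Rationality of the capacities is used only to choose $k$ and $l$ in Step~3, and it cannot be dropped. On networks with capacities in $\Q(\sqrt2)$, let $F(N)$ be the set of maximizers of $\sigma\circ\delta_N$, where $\sigma(u+v\sqrt2)=u-v\sqrt2$ for $u,v\in\Q$. Since $\sigma$ is additive, $F$ satisfies the three axioms. It agrees with $O$ on rational networks and with $I$ on their multiples by $\sqrt2$, so it is none of $O$, $I$, $T$.
\end{remark}

\end{document}
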